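\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[CB processes conditioned on a large jump]{A short proof of local convergence for continuous-state branching processes conditioned on a large jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Li found the local limit of a critical or subcritical continuous-state branching process conditioned to have a large jump. We give a short proof of their theorem with no additional assumption. The subcritical limit is read off from the compensation formula at the first large jump, and the critical limit from one bounded martingale. The same two tools give the distributions and the tails of the local and global maximal jumps.
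\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X=(X_t)$ be a continuous-state branching process (CB process) started from $x>0$, with natural filtration $(\cF_t)$, L\'evy measure $\pi$ and mean $\bE_x[X_t]=xe^{-\alpha t}$, where $\alpha\geq0$. Weighting its law by the martingale $e^{\alpha t}X_t/x$ produces a branching process with immigration, denoted by $X^*$. When $X$ dies out in finite time, $X^*$ is classically the local limit of $X$ conditioned on late extinction, see Li \cite{L00} and Lambert \cite{La07}.

He and Li \cite{HL14} conditioned instead on a large value of the maximal jump $\sup\Delta X=\sup_{s>0}(X_s-X_{s-})$. Their main theorem is the following (Theorems 4.2 and 4.4 in \cite{HL14}). Suppose that $\pi$ has unbounded support, and let $F$ be bounded and $\cF_t$-measurable. If $\alpha=0$, then as $r\to\infty$,
\begin{equation}\label{crit}
\bE_x[F\mid \sup\Delta X>r]\to\frac1x\bE_x[X_tF].
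\end{equation}
If $\alpha>0$, then for every $\lambda>0$,
\begin{equation}\label{sub}
\bE_x[Fe^{-\lambda X_t}\mid \sup\Delta X>r]\to\frac1x\bE_x[X_tFe^{-\lambda X_t}].
\end{equation}
Thus the critical limit is $X^*$. The subcritical limit is the process $X_*$ obtained by sending $X^*$ to $\infty$ at an independent exponential time with parameter $\alpha$.

The proof in \cite{HL14} begins by computing the distribution of the maximal jump on a finite time interval. For this, $X$ is coupled with a truncated CB process through two stochastic equations with common noise. The Laplace functional of the integral of the truncated process then leads to an ODE, whose long-time behavior gives the distribution of $\sup\Delta X$. A second route, in Remark 4.6 of \cite{HL14}, uses the excursion representation and assumes infinite variation.

The distribution of $\sup\Delta X$ had been found in the stable case by Bertoin \cite{B11}, using L\'evy processes, and it is noted in \cite{HL14} that his method extends to general branching mechanisms. The finite-time formula was extended to processes with immigration in \cite{HL16} and to several types in \cite{BP24}. It can also be reached through the Laplace transform of the number of large jumps, which is exponential-affine in the initial state. See Section 5 of Jiao, Ma and Scotti \cite{JMS17}, Section 10.3 of Li \cite{L22}, and \cite{BPX25}. As for local convergence, He \cite{H22} treated the critical case for a general class of monotone functionals. Abraham, Delmas and Nassif \cite{ADN22} treated critical and subcritical L\'evy trees by decomposing the exploration process along large nodes. Recently Abraham and Delmas \cite{AD26} obtained the critical limit from a coupling with the Kesten tree. The last two papers prove more than (\ref{crit}) and (\ref{sub}) in their setting, since they describe the genealogy and condition on the exact size of the largest node. Both assume infinite variation, and \cite{AD26} also assumes Grey's condition.

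Our proof looks at $X$ up to the time $\tau_r$ of its first jump larger than $r$. Such jumps occur at rate $\pi(r,\infty)X_s$, so for a bounded predictable process $H$,
\begin{equation}\label{ratio}
\bE_x[H_{\tau_r}\mid\tau_r<\infty]
=\frac{\bE_x\int_0^{\tau_r}H_sX_s\,ds}{\bE_x\int_0^{\tau_r}X_s\,ds}.
\end{equation}
The small factor $\pi(r,\infty)$ has cancelled. In the subcritical case the total mass has finite mean, and we simply let $\tau_r\uparrow\infty$ on the right (Theorem \ref{t:sub}). The distribution of the maximal jump is not needed at all. In the critical case we choose the constant $n$ for which $e^{-nX_t}\one\{t<\tau_r\}$ is a martingale. Its terminal value is $\one\{\tau_r=\infty\}$ (Theorem \ref{t:global}). This gives the density of the conditioned law, and Scheff\'e's lemma finishes the proof (Theorem \ref{t:crit}). The argument uses no coupling, time change, excursion measure or tree, and no asymptotic analysis of an ODE.

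The two tools, compensation and exponential martingales, are standard. In particular, Lemma \ref{l:mart} is a form of the affine structure used in \cite{JMS17,L22}, with the Laplace parameter of the number of jumps set to infinity. We keep two short steps from \cite{HL14}: the limit $(1-e^{-ny})/(1-e^{-nx})\to y/x$ combined with conservation of the mean in the critical case, and the estimate (\ref{after}) for the process after a large jump. The limit of (\ref{ratio}) is the counterpart for CB processes of the size-biased tree with a marked leaf in \cite{ADN22}. What we contribute is the shorter route.

We also recover, in a few lines each, the exact and asymptotic formulas for the maximal jump (Theorems 3.1--3.3, 3.5 and 3.7 in \cite{HL14}), including the supercritical case. We do not revisit the results of \cite{HL14} on the excursion measure, on absolute continuity, or on other conditionings.

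Section \ref{s:preli} contains the two tools. Section \ref{s:mj} deals with the distribution of the maximal jump. Section \ref{s:LC} proves (\ref{crit}) and (\ref{sub}), and uses nothing from Section \ref{s:mj} except Theorem \ref{t:global}.

\section{Preliminaries}\label{s:preli}

We first list the standard facts that we take from the literature, and then prove two lemmas.

\subsection{Continuous-state branching processes}\label{ss:cb}
The facts in this subsection can be found in \cite{L12,L19}. A branching mechanism is a function
$$
\Phi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda\theta}-1+\lambda\theta)\,\pi(d\theta),\qquad\lambda\geq0,
$$
with $\alpha\in\mathbb{R}$, $\beta\geq0$ and $\int(\theta\wedge\theta^2)\,\pi(d\theta)<\infty$. It is convex and continuously differentiable on $[0,\infty)$, and $\Phi(\lambda)\geq\alpha\lambda$. The associated CB process is the Markov process with rcll paths in $[0,\infty)$ such that
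$$
\bE_x[e^{-\lambda X_t}]=e^{-xv_t(\lambda)},\qquad
\partial_tv_t(\lambda)=-\Phi(v_t(\lambda)),\quad v_0(\lambda)=\lambda.
$$
We fix $x>0$ throughout. For $s\geq t$ we have
\begin{equation}\label{mean}
\bE_x[X_s\mid\cF_t]=e^{-\alpha(s-t)}X_t.
\end{equation}
If $\alpha\geq0$ and $\lambda>0$, then $v_t(\lambda)$ is positive and nonincreasing in $t$.

For $\alpha\geq0$, let $X^*$ be the CB process with immigration started from $x$, with branching mechanism $\Phi$ and immigration mechanism $\Phi'-\alpha$. Its law on $[0,t]$ has density $e^{\alpha t}X_t/x$ with respect to that of $X$, see Sections 2.3 and 3.1 in \cite{L12}. This fact serves only to name the limits.

\subsection{Stochastic equations and the first jump}\label{ss:SDE}
By Theorems 8.1 and 8.2 in \cite{L19}, we may realize $X$, with respect to a filtration $(\cG_t)$ satisfying the usual conditions, as a solution of
$$
X_t=x-\alpha\int_0^tX_s\,ds+\int_0^t\sqrt{2\beta X_s}\,dB_s
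+\int_0^t\!\int_0^\infty\!\!\int_0^{X_{s-}}\theta\,\tilde N(ds,d\theta,dy).
$$
Here $B$ is a Brownian motion and $\tilde N$ is a compensated Poisson random measure with intensity $ds\,\pi(d\theta)\,dy$. Martingales and predictability refer to $(\cG_t)$. We use two immediate consequences of this equation.

\smallskip
(a) The jump measure $\mu=\sum_{s:\Delta X_s>0}\delta_{(s,\Delta X_s)}$ has compensator $X_{s-}\,ds\,\pi(d\theta)$. So the integrals of a nonnegative predictable function against these two measures have the same expectation. When it is finite, their difference, as a process in time, is a martingale (Section II.1 in \cite{JS03}).

\smallskip
(b) Let $u:[0,t]\to[0,\infty)$ be continuously differentiable, and put $Y_s=e^{-u(s)X_s}$. Then
$$
Y_s-\int_0^s\big[\Phi(u(q))-u'(q)\big]X_qY_q\,dq,\qquad s\in[0,t],
$$
is a martingale. Indeed, it is a local martingale by It\^o's formula, and it is dominated by the integrable variable $1+C\int_0^tX_q\,dq$ for some constant $C$.

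\smallskip
Let $A\subset(0,\infty)$ be a Borel set with $\pi(A)<\infty$, and put
$$
\tau_A=\inf\{s>0:\Delta X_s\in A\},\qquad
\Phi^A(\lambda)=\Phi(\lambda)+\int_A(1-e^{-\lambda\theta})\,\pi(d\theta).
$$
By (a) and (\ref{mean}), the number of jumps with size in $A$ during a bounded time interval has finite mean. Hence a.s.\ $\tau_A>0$, and the infimum is attained when it is finite. We abbreviate $\tau_{(r,\infty)}$ to $\tau_r$. Then $\{\sup\Delta X>r\}=\{\tau_r<\infty\}$. Since rcll paths are locally bounded,
\begin{equation}\label{up}
\tau_r\uparrow\infty\quad\text{as }r\uparrow\infty.
\end{equation}

\begin{lem}\label{l:first}
Assume that $0<\pi(A)<\infty$. For every bounded predictable process $H$,
$$
\bE_x[H_{\tau_A};\,\tau_A<\infty]=\pi(A)\,\bE_x\int_0^{\tau_A}H_sX_s\,ds.
$$
In particular, $\bP_x[\tau_A<\infty]>0$, and $\int_0^{\tau_A}X_s\,ds<\infty$ a.s.
\end{lem}

\begin{proof}
By linearity we may assume that $H\geq0$. Apply (a) to the function $H_s\one\{s\leq\tau_A,\ \theta\in A\}$. For the last two claims take $H=1$: the right side is then positive and the left side is at most $1$.
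\end{proof}

\begin{lem}\label{l:mart}
Assume that $\pi(A)<\infty$. With $u$ and $Y$ as in {\rm(b)}, put $Z_s=Y_s\one\{s<\tau_A\}$. Then
$$
Z_s-\int_0^s\big[\Phi^A(u(q))-\pi(A)-u'(q)\big]X_qZ_q\,dq,\qquad s\in[0,t],
$$
is a martingale.
\end{lem}

\begin{proof}
Write $Z_s=Y_{s\wedge\tau_A}-Y_{\tau_A}\one\{\tau_A\leq s\}$. The second term is the integral of $\one\{q\leq\tau_A\}Y_{q-}e^{-u(q)\theta}$ against $\mu(dq,d\theta)$ over $(0,s]\times A$. So by (b) and (a) respectively, the two terms differ by martingales from
$$
\int_0^s\big[\Phi(u(q))-u'(q)\big]X_qZ_q\,dq
\quad\text{and}\quad
\int_0^s\Big[\int_Ae^{-u(q)\theta}\pi(d\theta)\Big]X_qZ_q\,dq.
$$
Subtract, and use $\Phi(\lambda)-\int_Ae^{-\lambda\theta}\pi(d\theta)=\Phi^A(\lambda)-\pi(A)$.
\end{proof}

\section{The maximal jump}\label{s:mj}

In this section $\alpha$ is any real number.

\subsection{The local maximal jump}\label{ss:lmj}
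Let $\pi(A)<\infty$. Then $\Phi^A$ is the branching mechanism with coefficients $\alpha+\int_A\theta\,\pi(d\theta)$ and $\beta$, and with L\'evy measure $\pi$ restricted to the complement of $A$. Let $X^A$ be a CB process with this mechanism, and consider the equation
$$
\partial_tw^A_t=\pi(A)-\Phi^A(w^A_t),\qquad w^A_0=0.
$$
It has a unique nonnegative solution on $[0,\infty)$, because the function $\pi(A)-\Phi^A(w)$ is locally Lipschitz, nonnegative at $w=0$, and at most $\pi(A)-\alpha w$.

\begin{theo}\label{t:local}
For every $t\in(0,\infty)$,
$$
\bP_x[\tau_A>t]=\exp(-xw^A_t)=\bE_x\Big[\exp\Big(-\pi(A)\int_0^tX^A_s\,ds\Big)\Big].
$$
With $t=\infty$, the last expression equals $\bP_x[\tau_A=\infty]$.
\end{theo}

\begin{proof}
Take $u(s)=w^A_{t-s}$, so that $u'=\Phi^A(u)-\pi(A)$ and $u(t)=0$. By Lemma \ref{l:mart}, $Z$ is a martingale, and $\bE_x[Z_t]=Z_0$ is the first identity. By (b) for $X^A$ and integration by parts, $\exp(-u(s)X^A_s-\pi(A)\int_0^sX^A_q\,dq)$ is a bounded local martingale. Comparing its means at $0$ and $t$ gives the second identity. Finally let $t\to\infty$.
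\end{proof}

The choices $A=(r,\infty)$ and $A=[r,\infty)$ give the probabilities that the local maximal jump $\sup_{s\in(0,t]}\Delta X_s$ is at most $r$ and less than $r$, respectively.

\subsection{The global maximal jump}\label{ss:gmj}
Let $0<\pi(A)<\infty$. If $\Phi$ takes a positive value, then by convexity $\Phi^A(\lambda)\geq\Phi(\lambda)\to\infty$ as $\lambda\to\infty$. Since $\Phi^A$ is convex and vanishes at $0$, there is then a unique $n_A\in(0,\infty)$ such that
$$
\Phi^A(n_A)=\pi(A).
$$
We write $n_r$ for $n_{(r,\infty)}$.

\begin{theo}\label{t:global}
Assume that $0<\pi(A)<\infty$. If $\Phi$ takes a positive value, then for every $t\geq0$,
$$
\bP_x[\tau_A=\infty\mid\cG_t]=e^{-n_AX_t}\one\{t<\tau_A\}.
$$
In particular, $\bP_x[\sup\Delta X\leq r]=e^{-xn_r}$ for every $r>0$ with $\pi(r,\infty)>0$. If $\Phi\leq0$, then $\tau_A<\infty$ a.s.
\end{theo}

\begin{proof}
Take $\lambda>0$ with $\Phi^A(\lambda)\leq\pi(A)$. By Lemma \ref{l:mart} with $u\equiv\lambda$, the process $Z_t=e^{-\lambda X_t}\one\{t<\tau_A\}$ is a bounded supermartingale, so it converges a.s. On $\{\tau_A=\infty\}$, Lemma \ref{l:first} gives $\int_0^\infty X_s\,ds<\infty$, and hence $\liminf_{t\to\infty}X_t=0$. Therefore $Z_\infty=\one\{\tau_A=\infty\}$.

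For $\lambda=n_A$ the process $Z$ is a martingale, which proves the identity. If $\Phi\leq0$, then every $\lambda>0$ is allowed, and $\bP_x[\tau_A=\infty]\leq e^{-\lambda x}\to0$ as $\lambda\to\infty$.
\end{proof}

In the remaining case $\pi(r,\infty)=0$, we have $\sup\Delta X\leq r$ a.s.\ by (a).

\subsection{Tails of the maximal jump}\label{ss:tail}
The local and global tails can be treated together, without the exact formulas.

\begin{theo}\label{t:tail}
Assume that $\pi$ has unbounded support. For every $t\in(0,\infty)$, as $r\uparrow\infty$,
$$
\frac{\bP_x[\sup_{s\in(0,t]}\Delta X_s>r]}{\pi(r,\infty)}\uparrow x\int_0^te^{-\alpha s}ds,
\qquad
\frac{\bP_x[\sup\Delta X>r]}{\pi(r,\infty)}\uparrow x\int_0^\infty e^{-\alpha s}ds.
$$
The last limit is $x/\alpha$ if $\alpha>0$, and is infinite otherwise.
\end{theo}

\begin{proof}
By Lemma \ref{l:first} the two ratios equal $\bE_x\int_0^{t\wedge\tau_r}X_s\,ds$ and $\bE_x\int_0^{\tau_r}X_s\,ds$. Use (\ref{up}), monotone convergence and (\ref{mean}).
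\end{proof}

\section{Local convergence}\label{s:LC}

From now on $\alpha\geq0$, and $t\in(0,\infty)$ is fixed. For $r>0$ with $\pi(r,\infty)>0$, Lemma \ref{l:first} allows us to define
$$
\bQ_r=\bP_x[\,\cdot\mid\sup\Delta X>r]=\bP_x[\,\cdot\mid\tau_r<\infty].
$$
We use the same symbol for the corresponding expectation.

\subsection{The critical case}\label{ss:crit}

\begin{theo}\label{t:crit}
Assume that $\alpha=0$ and $\pi$ has unbounded support. Then as $r\to\infty$,
$$
\bQ_r[F]\to\frac1x\bE_x[X_tF],
$$
uniformly over $\cF_t$-measurable random variables $F$ with $|F|\leq1$.
\end{theo}

\begin{proof}
The function $\Phi$ is strictly increasing, $\Phi(0)=0$, and $\Phi(n_r)\leq\pi(r,\infty)\to0$. So $n_r\to0$. By Theorem \ref{t:global}, the density of $\bQ_r$ with respect to $\bP_x$ on $\cG_t$ is
$$
D_r=\frac{1-e^{-n_rX_t}\one\{t<\tau_r\}}{1-e^{-n_rx}}.
$$
By (\ref{up}), $D_r\to X_t/x$ a.s. The limit has mean $1$, so the convergence holds in $L^1$ by Scheff\'e's lemma.
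\end{proof}

In other words, the conditioned process converges to $X^*$ in total variation on every bounded time interval.

\subsection{The subcritical case}\label{ss:sub}
The next result is Theorem 4.4 in \cite{HL14}. The hypothesis is printed there as $\alpha=0$, although the surrounding text concerns $\alpha>0$. The case $\alpha=0$ is already contained in Theorem \ref{t:crit}.

\begin{theo}\label{t:sub}
Assume that $\alpha>0$ and $\pi$ has unbounded support. Then for every bounded $\cF_t$-measurable $F$ and every $\lambda>0$, as $r\to\infty$,
$$
\bQ_r[Fe^{-\lambda X_t}]\to\frac1x\bE_x[X_tFe^{-\lambda X_t}].
$$
\end{theo}

\begin{proof}
We have $\bE_x\int_0^\infty X_s\,ds=x/\alpha<\infty$, so $\bE_x\int_{\tau_r}^\infty X_s\,ds\to0$ by (\ref{up}). Lemma \ref{l:first} therefore gives
\begin{equation}\label{before}
\bQ_r[H_{\tau_r}]=\frac{\bE_x\int_0^{\tau_r}H_sX_s\,ds}{\bE_x\int_0^{\tau_r}X_s\,ds}
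\longrightarrow\frac\alpha x\int_0^\infty\bE_x[H_sX_s]\,ds,
\end{equation}
uniformly over predictable $H$ with $|H|\leq1$. We may assume that $|F|\leq1$. Take $H_s=Fe^{-\lambda X_t}\one\{s>t\}$ and use (\ref{mean}) to get
$$
\bQ_r[Fe^{-\lambda X_t};\,\tau_r>t]\to\frac1x\bE_x[X_tFe^{-\lambda X_t}].
$$

It remains to discard the event $\{\tau_r\leq t\}$. By (b), $Y_s=\exp(-v_{t-s}(\lambda)X_s)$ is a martingale on $[0,t]$. On this event $X_{\tau_r}>r$ and $v_{t-\tau_r}(\lambda)\geq v_t(\lambda)>0$. So by optional stopping,
\begin{equation}\label{after}
\bQ_r[e^{-\lambda X_t};\,\tau_r\leq t]
=\frac{\bE_x[Y_{\tau_r};\,\tau_r\leq t]}{\bP_x[\tau_r<\infty]}
\leq e^{-rv_t(\lambda)}\to0.
\end{equation}
This completes the proof.
\end{proof}

Both (\ref{crit}) and (\ref{sub}) are now proved. Remark 4.5 in \cite{HL14} also states the subcritical limit in the Skorokhod space. Compactness of the state space does not by itself give tightness of the paths, so we derive this version directly from (\ref{before}) and (\ref{after}).

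Give $[0,\infty]$ the metric $|e^{-a}-e^{-b}|$. For a path $\omega$, let $k_s\omega$ be the path that equals $\omega$ on $[0,s)$ and $\infty$ on $[s,\infty)$. Then $X_*=k_\zeta X^*$, where $\zeta$ is exponential with parameter $\alpha$ and independent of $X^*$.

\begin{cor}\label{c:path}
Assume that $\alpha>0$ and $\pi$ has unbounded support. Under $\bQ_r$, as $r\to\infty$, the law of $k_{\tau_r}X$ converges to that of $X_*$ in total variation, and $X$ converges weakly to $X_*$ in $\mathbb{D}([0,t],[0,\infty])$.
\end{cor}

\begin{proof}
Let $G$ be a measurable functional of the path with $|G|\leq1$. The process $H_s=G(k_sX)$ is predictable for the natural filtration. Indeed, it is adapted and left continuous when $G$ depends on finitely many coordinates, and a monotone class argument gives the general case. By (\ref{before}), uniformly in $G$,
$$
\bQ_r[G(k_{\tau_r}X)]\to\int_0^\infty\alpha e^{-\alpha s}\,\bE_x\Big[\frac{e^{\alpha s}X_s}{x}\,G(k_sX)\Big]ds=\bE[G(X_*)].
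$$

Now take $Y$ as in (\ref{after}) with $\lambda=1$, so that $e^{-X_s}\leq Y_s$. The uniform distance on $[0,t]$ between $X$ and $k_{\tau_r}X$ is zero if $\tau_r>t$, and is at most $\sup_{\tau_r\leq s\leq t}Y_s$ otherwise. Apply the maximal inequality to the nonnegative $\bP_x$-martingale $(\one\{\tau_r\leq t\}Y_{(\tau_r+s)\wedge t})_{s\geq0}$, in the filtration $(\cG_{(\tau_r+s)\wedge t})$. Together with (\ref{after}), it shows that this distance exceeds $\varepsilon$ with $\bQ_r$-probability at most $\varepsilon^{-1}e^{-rv_t(1)}$. The second claim thus follows from the first.
\end{proof}

\begin{rem}\label{r:bounded}
Suppose that the support of $\pi$ has supremum $b\in(0,\infty)$ and that $\pi(\{b\})=0$. At the end of Section 4.1 in \cite{HL14} it is indicated that the local limits persist as $r\uparrow b$. By Lemma \ref{l:first}, $\bP_x[\tau_r\leq t]\leq xt\,\pi(r,\infty)\to0$, so $\tau_r\uparrow\infty$ a.s. Hence Theorem \ref{t:crit} and (\ref{before}) do persist, with the same proofs. Theorem \ref{t:sub} does not. On $\{\tau_r\leq t\}$ we now have $Y_{\tau_r}\geq e^{-\lambda(X_{\tau_r-}+b)}$. So the equality in (\ref{after}), and (\ref{before}) with $H_s=e^{-\lambda(X_{s-}+b)}\one\{s\leq t\}$, give
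$$
\liminf_{r\uparrow b}\bQ_r[e^{-\lambda X_t};\,\tau_r\leq t]
\geq\frac\alpha x\int_0^t\bE_x\big[X_se^{-\lambda(X_s+b)}\big]ds>0.
$$
Since the event $\{\tau_r>t\}$ alone already contributes the right side of (\ref{sub}), that limit fails for $F=1$. Unbounded support is therefore needed in the subcritical theorem.
\end{rem}

\end{document}
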